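# Empirical processes indexed by estimated functions: a bracketing theorem under stability, and a sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show when an estimator $\eta_n$ can be replaced by its limit inside an empirical process computed from the same data, uniformly over a class of possibly discontinuous functions. We need no entropy bound on the range of $\eta_n$, no rate of convergence, no limit law and no sample splitting. The main theorem extends the bracketing maximal inequality to brackets that move with the data. For pseudo-observations with bounded densities, when one data point moves $\eta_n$ by at most $\beta_n$, replacement is valid for all such consistent estimators if and only if $\sqrt n\,\beta_n\log n\to0$. For Kendall's process, in any dimension, it is valid whenever the Kendall distribution is Hölder of order greater than $1/2$, and it can fail at order $1/2$.

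## 1. The problem and previous work

Let $S=(X_1,\dots,X_n)$ be an i.i.d. sample from $P$ on $\mathcal X$, and let $\mathbb G_n=\sqrt n(\mathbb P_n-P)$. Van der Vaart and Wellner [15] ask when an estimator $\eta_n$ computed from $S$ satisfies

$$\sup_{\theta\in\Theta}\big|\mathbb G_n(f_{\theta,\eta_n}-f_{\theta,\eta_0})\big|\to_p0. \tag{1}$$

Sample splitting avoids the question by changing the procedure; see [7] for a functional limit theorem. Without splitting, there are three main approaches.

**Entropy.** Theorems 2.1 and 2.2 of [15] impose Donsker or entropy conditions on the class indexed by both $\theta$ and $\eta$. These fail for many estimators, including the multivariate empirical distribution function in Kendall's process.

**Root-$n$ limits.** Theorem 2.3 of [15], following [10], assumes that $\sqrt n(\eta_n-\eta_0)$ has a tight weak limit. This excludes nonparametric rates.

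**Stability.** Suppose a bounded data-dependent function $g_S$ changes by at most $\beta$ in supremum norm when one observation is replaced. After [2, 8, 3], Nguyen-Cung and Nguyen [12] proved that
$$|(\mathbb P_n-P)g_S|\lesssim\sqrt{x/n}+\beta x$$
with probability $1-e^{-x}$. Their sequel [13] gives Hilbert-valued and variance-sensitive versions, and matching lower bounds; see also [6]. Data-dependent classes of uniformly stable losses are studied in [9]. Chen, Syrgkanis and Austern [4] prove stochastic equicontinuity for moment functions whose replace-one change is $o(n^{-1/2})$ in $L_2$.

These stability results do not reach the basic case $f_{t,\eta}=1\{\eta\le t\}$. If $\eta$ moves by $\beta$, the indicator moves by $1$ in supremum norm and by about $\sqrt\beta$ in $L_2$. Smoothing it over a width $u$ costs $u+\beta/u\ge2\sqrt\beta$. Either route needs $\beta=o(1/n)$, which fails even for the sample mean.

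We show that the true threshold is $1/(\sqrt n\log n)$. Our general theorem is uniform over classes, allows discontinuous functions, and requires stability only on a good event.

## 2. Results

Let $G\subset\mathcal X^n$ be measurable, and let $d_H$ be Hamming distance. A *data-dependent function* is a jointly measurable map $(s,z)\mapsto g_s(z)$ on $G\times\mathcal X$. The symbol $P$ integrates over $z$ only.

**Definition.** A data-dependent function $g$ is **$\beta$-stable on $G$** if, for each integer $r\ge1$, there is a data-dependent $W^r\ge0$ such that
$$|g_s-g_{s'}|\le W_s^r\ \text{ pointwise},\qquad PW_s^r\le\beta r,$$
whenever $s,s'\in G$ and $d_H(s,s')\le r$.

Stability passes to subsets of $G$. It is preserved, up to the Lipschitz constant and the number of arguments, by Lipschitz functions of finitely many stable functions.

An $\mathbb R^d$-valued data-dependent function $\eta$ is **$\beta$-Lipschitz on $G$** if $\sup_z|\eta_s(z)-\eta_{s'}(z)|\le\beta\,d_H(s,s')$ for $s,s'\in G$. Here $|\cdot|$ is the maximum norm.

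A claim holds *on $G$ with failure probability $p$* if, outside an event of probability at most $p$, $S\in G$ implies the claim. Constants $C$ are universal unless indicated otherwise. Convergence is in outer probability where necessary.

**Theorem 1 (Bernstein inequality).** *Let $g$ be $\beta$-stable on $G$, with $|g_s|\le b$ and $Pg_s^2\le\sigma^2$ for $s\in G$. For $x>0$, on $G$ with failure probability $4e^{-x}$,*
$$|(\mathbb P_n-P)g_S|\le2\sigma\sqrt{x/n}+2bx/n+45\beta x .$$

Now let $\mathcal F_s$, $s\in G$, be classes of measurable functions. A *$\beta$-stable bracket of $L_p$-size $\epsilon$* is a pair $l\le u$ of $\beta$-stable functions with $\|u_s-l_s\|_{L_p(P)}\le\epsilon$ for all $s\in G$. Let $N_p(\epsilon)$ be the least number of such brackets so that, for each $s\in G$, every $f\in\mathcal F_s$ satisfies $l_s\le f\le u_s$ for one of them. The members of $\mathcal F_s$ need not themselves be stable.

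**Theorem 2 (moving brackets).** *Suppose $|f|\le B$ and $Pf^2\le\sigma^2$ for all $f\in\mathcal F_s$, $s\in G$. Let $x\ge1$, $\delta>0$ and $x_0=x+\log N_2(\sigma)$. On $G$ with failure probability $Ce^{-x}$,*
$$\sup_{f\in\mathcal F_S}|\mathbb G_nf|\le C\left\{\int_0^\sigma\!\sqrt{x+\log N_2(\epsilon)}\,d\epsilon+\frac{Bx_0}{\sqrt n}+\sqrt n\,\beta\big(x_0+\log N_1(\delta)\big)\right\}+\sqrt n\,\delta .$$

**Theorem 3 (general criterion).** *Write $\eta_n=\eta_{n,S}$, and let $\Pr(S\in G_n)\to1$. Let $N_{p,n}$ be the $\beta_n$-stable bracketing numbers of the classes $\{f_{\theta,\eta_{n,s}}-f_{\theta,\eta_0}:\theta\in\Theta\}$, $s\in G_n$. Suppose these classes have a nonrandom envelope $F_n$ with $PF_n^21\{F_n>\delta\sqrt n\}\to0$ for every $\delta>0$. Then (1) holds provided that:*

1. *$\sup_\theta P(f_{\theta,\eta_n}-f_{\theta,\eta_0})^2\to_p0$;*
2. *$\lim_{\sigma\downarrow0}\limsup_n\int_0^\sigma\sqrt{\log N_{2,n}(\epsilon)}\,d\epsilon=0$;*
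3. *$\sqrt n\,\beta_n\big(1+\log N_{1,n}(\delta/\sqrt n)\big)\to0$ for every $\delta>0$.*

Fixed brackets have $\beta_n=0$ and give the classical bracketing criterion [14, 15]. Moving brackets follow the estimator, so they need only account for the complexity of $\Theta$.

For example, suppose $\eta$ is $\beta$-Lipschitz and $P\circ\eta_s^{-1}\le Q$ for a fixed measure $Q$. If
$$\int\sup_{|v|\le\delta}|\theta(y+v)-\theta(y)|\,dQ(y)\le L\delta\qquad\text{for all }\delta>0,$$
then $\theta\circ\eta$ is $L\beta$-stable. So any $L_p(Q)$-bracketing of $\Theta$ with such endpoints gives equally many stable brackets for $\{\theta\circ\eta_s\}$.

**Theorem 4 (pseudo-observations).** *Consider $\mathbb R^d$-valued estimators such that, for $X\sim P$, every coordinate of $\eta_s(X)$ (for each fixed $s\in G$) and of $\eta_0(X)$ has a density bounded by $L$. Let $f_{t,\eta}=1\{\eta\le t\}$, $t\in\mathbb R^d$.*

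*(a) If $\eta$ is $\beta$-Lipschitz on $G$, $\gamma=L\beta\in(0,1/2]$ and $x\ge1$, then on $G$ with failure probability $Ce^{-x}$,*
$$\sup_t|(\mathbb P_n-P)1\{\eta_S\le t\}|\le C_d\Big\{\sqrt{x/n}+\gamma\big(x+\log(1/\gamma)\big)\Big\}.$$

*(b) Suppose $\eta_n$ is $\beta_n$-Lipschitz on $G_n$, $\Pr(S\in G_n)\to1$ and $P(|\eta_n-\eta_0|\wedge1)\to_p0$. Then (1) holds if*
$$\sqrt n\,\beta_n\log n\to0. \tag{2}$$

*(c) There are fixed $P$ and $\eta_0$, with $d=1$ and $L=2$, with the following property. Whenever $\beta_n\to0$ and $n\beta_n\to\infty$, there are uniformly consistent estimators, $\beta_n$-Lipschitz on all of $\mathcal X^n$, such that with probability tending to one,*
$$\sup_t(\mathbb P_n-P)(f_{t,\eta_n}-f_{t,\eta_0})\ge\tfrac1{20}\beta_n\log(1/\beta_n).$$
*For every sequence $\beta_n$ violating (2), some estimators satisfy the other hypotheses of (b) and violate (1).*

The main example in [15] is Kendall's process [1]. Here $\eta_0$ is the distribution function of $P$ on $\mathbb R^d$, $\eta_n$ is the empirical distribution function, and $K(t)=P(\eta_0\le t)$. Both [1] and [15, Corollary 5.1] assume that $K$ has a continuous density and that the law of $X$ given $\eta_0(X)=t$ is weakly continuous in $t$. Neither assumption is needed for (1).

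**Theorem 5 (Kendall's process).** *Let $I\subset[0,1]$ be a compact interval. If $K$ is Hölder of order $\alpha\in(1/2,1]$ on a neighbourhood of $I$ in $\mathbb R$, then*
$$\sup_{t\in I}\big|\mathbb G_n(1\{\eta_n\le t\}-1\{\eta_0\le t\})\big|\to_p0 .$$
*Both $P$ and $d$ may vary arbitrarily with $n$, provided the Hölder condition is uniform. The statement is false for $\alpha=1/2$.*

Section 7 applies these results to regression residuals.

Two limits of scope should be noted. Condition (2) is sharp for the class of estimators in Theorem 4, but a particular estimator may satisfy (1) without it. Also, a Gaussian limit for the full process requires convergence of the drift $\sqrt nP(f_{\theta,\eta_n}-f_{\theta,\eta_0})$. As in [15], that is a separate question.

## 3. Proof of Theorem 1

The key fact is that the identity behind Chernoff's method survives, up to a factor of $2$, for stable functions.

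**Lemma 6.** *Let $a$ be $\gamma$-stable on $G$, with values in $[1/e,1]$ and $45n\gamma\le1$. Then*
$$\int_G\prod_{i=1}^n\frac{a_s(s_i)}{Pa_s}\,dP^n(s)\le2 .$$

Reading such a product as an expected number of fixed points is an idea used in [12], on the discrete cube and under uniform stability. We count fixed points of a rejection sampler instead. The order of its proposals lets us compare two fixed points using only *rejected* proposals. These are fresh draws from $P$, which is why a bound on $PW_s^r$ is enough.

*Proof.* Let $(Z_{ij},U_{ij})$, $1\le i\le n$, $j\ge1$, be independent with law $P\times\mathrm{Unif}[0,1]$. For $s\in G$, say that $s$ *accepts* $(z,u)$ if $u\le a_s(z)$, and *rejects* it otherwise. Put
$$B_k(s)=\{(z,u):a_s(z)<u\le a_s(z)+W_s^{2k}(z)\}.$$
This set has probability at most $2k\gamma$.

For $\mathbf j\in\mathbb N^n$, let $E(s,\mathbf j)$ be the event that:

- $s$ rejects all entries $(i,j)$ with $j<j_i$; and
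- for every $k\ge1$, fewer than $k$ rows $i$ have an entry with $j<j_i$ in $B_k(s)$.

Let $s(\mathbf j)=(Z_{ij_i})_{i\le n}$. Call $\mathbf j$ *good* if $s=s(\mathbf j)$ lies in $G$, $s$ accepts every entry $(i,j_i)$, and $E(s,\mathbf j)$ occurs.

*At most one index is good.* Suppose $\mathbf j\ne\mathbf j'$ are both good, with samples $s$ and $s'$. By symmetry, assume
$$k:=\#\{i:j_i'<j_i\}\ge\#\{i:j_i<j_i'\}.$$
Then $k\ge1$ and $d_H(s,s')\le2k$. In each of the $k$ rows with $j_i'<j_i$, the entry $(i,j_i')$ is rejected by $s$ and accepted by $s'$. It therefore lies in $B_k(s)$. This contradicts $E(s,\mathbf j)$.

For fixed $s$, the event $E(s,\mathbf j)$ is independent of the entries $(i,j_i)$. Conditioning on those entries gives
$$1\ge\sum_{\mathbf j}\Pr(\mathbf j\text{ is good})=\int_G\prod_ia_s(s_i)\sum_{\mathbf j}\Pr\big(E(s,\mathbf j)\big)\,dP^n(s). \tag{3}$$

*A lower bound for the inner sum.* Fix $s\in G$, and let $J_i$ be the position of the first entry of row $i$ accepted by $s$. Then
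$$\Pr\big(E(s,\mathbf J)\big)=(Pa_s)^n\sum_{\mathbf j}\Pr\big(E(s,\mathbf j)\big).$$
Row $i$ has an entry in $B_k(s)$ before $J_i$ with probability at most
$$\sum_{j\ge1}(1-Pa_s)^{j-1}\,2k\gamma\le2ek\gamma .$$
The rows are independent, so
$$1-\Pr\big(E(s,\mathbf J)\big)\le\sum_{k\ge1}\binom nk(2ek\gamma)^k\le\sum_{k\ge1}(2e^2n\gamma)^k\le\sum_{k\ge1}3^{-k}=\tfrac12 .$$
The inner sum in (3) is thus at least $\frac12(Pa_s)^{-n}$. ∎

*Proof of Theorem 1.* Let $0<\lambda\le\lambda_0:=(2b+45n\beta)^{-1}$. The function $a=e^{\lambda(g-b)}$ takes values in $[1/e,1]$ and is $\lambda\beta$-stable. Since $e^u\le1+u+u^2$ for $|u|\le1$, we have $\log Pe^{\lambda g_s}\le\lambda Pg_s+\lambda^2\sigma^2$. Lemma 6 gives
$$\mathrm E\Big[1\{S\in G\}\exp\big\{n\lambda(\mathbb P_n-P)g_S-n\lambda^2\sigma^2\big\}\Big]\le2 .$$
Hence $(\mathbb P_n-P)g_S\le\lambda\sigma^2+x/(n\lambda)$ on $G$ with failure probability $2e^{-x}$. Take $\lambda=\min\{\sigma^{-1}\sqrt{x/n},\lambda_0\}$, and repeat for $-g$. ∎

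## 4. Proofs of Theorems 2 and 3

The usual bracketing argument [14] stops the chain using indicator functions, which can destroy stability. We use only Lipschitz truncations, together with the implication
$$g^-\le h\le g^+\ \Longrightarrow\ |\mathbb G_nh|\le\max_\pm|\mathbb G_ng^\pm|+\sqrt n\,P(g^+-g^-). \tag{4}$$

*Proof of Theorem 2.* Assume the claimed bound is finite, and call its integral $J$. Clip all brackets to $[-B,B]$. This increases neither their sizes nor their stability constants.

**Scales.** Put $x_k=2^kx_0$. Let $m\ge0$ be least with $x_m\ge\log N_1(\delta)$, so that
$$\sum_{k\le m}x_k\le2x_0+4\log N_1(\delta). \tag{5}$$
Set $\epsilon_0=\sigma$. For $k\ge1$, set $\epsilon_k=\epsilon_{k-1}/2$ if $\log N_2(\epsilon_{k-1}/2)\le x_k$, and $\epsilon_k=\epsilon_{k-1}$ otherwise. Then $N_2(\epsilon_k)\le e^{x_k}$ for all $k$. We claim that
$$\Sigma:=\sum_{k\le m}\epsilon_k\sqrt{x_k}\le CJ. \tag{6}$$

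The term $k=0$ is at most $J$. A term at which $\epsilon_k$ is halved equals $2^{-1/2}$ times the preceding term, so these terms total at most $\Sigma/\sqrt2$. The remaining terms with a given value $\epsilon_k=\epsilon$ have $x_k<\log N_2(\epsilon/2)$. They grow geometrically, so they total at most
$$4\epsilon\sqrt{\log N_2(\epsilon/2)}\le16\int_{\epsilon/4}^{\epsilon/2}\sqrt{\log N_2(u)}\,du .$$
Summing over $\epsilon=2^{-j}\sigma$ gives $\Sigma\le17J+\Sigma/\sqrt2$, which proves (6).

Put $b_k=\epsilon_k\sqrt{n/x_k}$. Then $1\le b_{k-1}/b_k\le3$ and
$$b_kx_k/\sqrt n=\sqrt n\,\epsilon_k^2/b_k=\epsilon_k\sqrt{x_k}. \tag{7}$$

**Decomposition.** Fix minimal families of brackets of $L_2$-sizes $\epsilon_0,\dots,\epsilon_m$ and of $L_1$-size $\delta$. Given $s\in G$ and $f\in\mathcal F_s$, choose from them brackets $[l_k,u_k]$ and $[l_*,u_*]$ containing $f$. We suppress the subscript $s$. Write $\Delta_k=u_k-l_k$ and $h_k=f-l_k\in[0,\Delta_k]$. Then
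$$f=\big[l_0+(h_0-b_0)_+\big]+\sum_{k=1}^m\big[h_{k-1}\wedge b_{k-1}-h_k\wedge b_k\big]+h_m\wedge b_m .$$
We enclose each term between two functions built from bracket endpoints alone.

*The first term* lies between $l_0$ and $l_0+(\Delta_0-b_0)_+$. Both are bounded by $B$ and have $L_2$-norm at most $2\sigma$. Their difference has mean at most $\epsilon_0^2/b_0$.

*The $k$th summand* lies between $\psi_k-\rho_k$ and $\psi_k+\rho_k$. Here $\psi_k$ is $l_k-l_{k-1}$ clipped to $[-b_{k-1},b_{k-1}]$, and
$$\rho_k=2b_{k-1}\min\{D_k^2/b_k^2,1\},\qquad D_k=\Delta_{k-1}+\Delta_k .$$
Indeed, where $D_k\le b_k$, the summand equals $l_k-l_{k-1}=\psi_k$. Elsewhere $\rho_k=2b_{k-1}$, while the summand and $\psi_k$ both lie in $[-b_{k-1},b_{k-1}]$. The functions $\psi_k\pm\rho_k$ are bounded by $9b_k$. They have $L_2$-norm at most $C\epsilon_k$, because $|\psi_k|\le D_k$ and $\rho_k\le6D_k$. Also $P\rho_k\le C\epsilon_k^2/b_k$.

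*The last term* lies between $(l_*-l_m)_+\wedge\Delta_m\wedge b_m$ and $(u_*-l_m)_+\wedge\Delta_m\wedge b_m$. Both are bounded by $b_m$ and have $L_2$-norm at most $\epsilon_m$. Their difference has mean at most $\delta$.

**Union bound.** Assign the first term to level $0$, the $k$th summand to level $k$, and the last term to level $m$. Each enclosing function is a Lipschitz function of at most four bracket endpoints, with a universal Lipschitz constant. It is therefore $C\beta$-stable on $G$. Over all choices of brackets, there are at most $4e^{2x_k}$ enclosing functions at level $k$.

Apply Theorem 1 to each of them with $3x_k$ in place of $x$, on the subset of $G$ where its stated $L_2$ bound holds. The total failure probability is at most $16\sum_ke^{-x_k}\le Ce^{-x}$. Outside this event, (4) and (7) give, for $S\in G$ and all $f\in\mathcal F_S$,
$$|\mathbb G_nf|\le C\sum_{k\le m}\big(\epsilon_k\sqrt{x_k}+\sqrt n\,\beta x_k\big)+CBx_0/\sqrt n+\sqrt n\,\delta .$$
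Now use (5) and (6). ∎

*Proof of Theorem 3.* Fix $x\ge1$ and small $\sigma,\delta>0$. By condition 1, we may shrink $G_n$, keeping $\Pr(S\in G_n)\to1$, so that every function in the classes has $L_2$-norm at most $\sigma$.

Clip the functions and brackets at $B=\delta\sqrt n$. This changes the supremum in (1) by at most $\sqrt n(\mathbb P_n+P)F_n1\{F_n>B\}$. The mean of this quantity is at most $2\delta^{-1}PF_n^21\{F_n>B\}\to0$.

Apply Theorem 2 with $L_1$-size $\delta/\sqrt n$. By condition 2, $x_0$ stays bounded as $n\to\infty$. By condition 3, the upper limit of the resulting bound is at most
$$C\Big\{\sigma\sqrt x+\limsup_n\int_0^\sigma\sqrt{\log N_{2,n}(\epsilon)}\,d\epsilon+\delta\limsup_nx_0\Big\}+\delta .$$
Let $\delta\downarrow0$, then $\sigma\downarrow0$, then $x\to\infty$. ∎

## 5. Proof of Theorem 4

**(a)** Let $F_{s,j}$ be the distribution function of the $j$th coordinate of $\eta_s(X)$, and put $v_{s,j}=F_{s,j}\circ\eta_{s,j}$. Each $v_{s,j}(X)$ is uniform on $[0,1]$.

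If $s,s'\in G$ and $d_H(s,s')\le r$, then $\|F_{s,j}-F_{s',j}\|_\infty\le\gamma r$, and so $|v_{s,j}-v_{s',j}|\le2\gamma r$. Thus $1\{v_{s,j}\le c\}$ and $1\{v_{s,j}<c\}$ are $4\gamma$-stable, with $W_s^r=1\{|v_{s,j}-c|\le2\gamma r\}$.

For integers $0\le i_j<M$, consider the brackets
$$\Big[\min_j1\{v_{s,j}<i_j/M\},\ \min_j1\{v_{s,j}\le(i_j+1)/M\}\Big].$$
They are $4d\gamma$-stable, have $L_1$-size $d/M$, and cover all the functions $1\{\eta_s\le t\}$. Hence
$$N_1(\delta)\le\lceil d/\delta\rceil^d,\qquad N_2(\epsilon)\le\lceil d/\epsilon^2\rceil^d. \tag{8}$$
The claim is trivial for $x>n$. For $x\le n$, apply Theorem 2 with $B=\sigma=1$ and $\delta=\gamma$.

**(b)** The bounds (8) also hold for $\eta_0$, with fixed brackets. Taking differences of brackets gives condition 2 of Theorem 3 and, by (2), condition 3. Condition 1 follows because, for every $u>0$,
$$\sup_tP|f_{t,\eta_n}-f_{t,\eta_0}|\le2dLu+P(|\eta_n-\eta_0|>u).$$

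**(c)** The estimator will react to a rare event in each of many disjoint windows. For lower bounds on the tail of a single stable function, compare [6, 13].

Let $X=(T,\xi_1,\xi_2,\dots)$, where $T$ is uniform on $[0,1]$ and the $\xi_l$ are fair bits, all independent. Let $\eta_0(X)=T$. Take $n$ large, write $\beta=\beta_n$, and put
$$h=\lfloor\tfrac13\log(1/\beta)\rfloor,\qquad w=h\beta,\qquad m_0=\lceil nw\rceil .$$
Then $w\to0$, $m_0\to\infty$ and $h/m_0\to0$. With $B_m\sim\mathrm{Bin}(m,1/2)$, define
$$q=\Pr(B_{m_0}>\lfloor3m_0/4\rfloor),\qquad R=\lfloor1/(2q)\rfloor,\qquad\tau(m)=\min\{j\ge0:\Pr(B_m>j)\le q\}.$$
Then $\tau(m_0)=\lfloor3m_0/4\rfloor$. The coupling $B_m\le B_{m+1}\le B_m+1$ shows that $\tau(m+1)-\tau(m)\in\{0,1\}$.

*The estimator.* The windows are $I_b=(bw,(b+1)w]$, for $0\le b<\lfloor1/w\rfloor$. Let $n_b$ count the observations with $T\in I_b$, and let $c_{bl}$ count those among them with $\xi_l=1$. For $T\in I_b$, set
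$$\eta_s(T,\xi)=T-\beta\max_{l\le R}\Big[\xi_l\min\big\{(c_{bl}-\tau(n_b))_+,\,h\big\}\Big].$$
Outside the windows, set $\eta_s=T$.

Replacing one observation changes $c_{bl}-\tau(n_b)$ by at most $1$. This is because each of the two terms moves by at most $1$, and if both move, they move in the same direction. So $\eta$ is $\beta$-Lipschitz on $\mathcal X^n$, and $\|\eta_s-\eta_0\|_\infty\le w$. For fixed $s$ and $\xi$, each window is translated to the left by at most $w$. Hence $\eta_s(X)$ has density at most $2$.

*Some window fires.* Call $b$ *typical* if $|n_b-m_0|\le m_0/100$. By the Chebyshev and Markov inequalities, at least half the windows are typical with probability tending to one. Say that $b$ *fires* if one $l\le R$ has $c_{bl}\ge\tau(n_b)+h$ and all other $l\le R$ have $c_{bl}\le\tau(n_b)$.

Condition on the $T$-coordinates of the sample. The $c_{bl}$ are then independent $\mathrm{Bin}(n_b,1/2)$ variables. For typical $b$, write $m=n_b$ and $\tau=\tau(m)$. For large $n$,
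$$0.72m\le0.73m_0\le\tau\le\tau+h\le0.78m .$$
The ratio $\Pr(B_m=j+1)/\Pr(B_m=j)=(m-j)/(j+1)$ is therefore at most $1/2$ for $j\ge\tau$, and at least $1/4$ for $j<\tau+h$. Since $\Pr(B_m\ge\tau)>q$, we obtain $\Pr(B_m=\tau)\ge q/2$, and then $\Pr(B_m=\tau+h)\ge4^{-h}q/2$.

A typical window thus fires with probability at least
$$R\cdot\tfrac12\,4^{-h}q\cdot(1-q)^{R-1}\ge4^{-h}/16\ge\sqrt\beta/16 .$$
The windows are conditionally independent, and $\sqrt\beta/w\to\infty$. So some typical window fires with probability tending to one.

*The resulting error.* Suppose a typical window $b$ fires at $l$, and take $t=bw$. Then
$$f_{t,\eta_S}-f_{t,\eta_0}=1\{T\in I_b,\ \xi_l=1\}.$$
Applying $\mathbb P_n-P$ gives $c_{bl}/n-w/2\ge0.23w\ge\frac1{20}\beta\log(1/\beta)$.

Finally, if (2) fails, then $\beta_n\ge\beta_n':=c/(\sqrt n\log n)$ along a subsequence, for some $c>0$. Use the construction with $\beta_n'$ along that subsequence, and $\eta_n=\eta_0$ elsewhere. Since $\sqrt n\,\beta_n'\log(1/\beta_n')\to c/2$, (1) fails. ∎

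## 6. Proof of Theorem 5

Write $R_s(y)=\#\{i:s_i\le y\}$, so that $\eta_n=R_S/n$. Let $I^u$ be the closed $u$-neighbourhood of $I$. Choose $\delta>0$ with $K$ Hölder on $I^{4\delta}$, and put $D=\{y:\eta_0(y)\in I^{3\delta}\}$. In this section constants may depend on the Hölder condition, but not otherwise on $P$ or $d$.

To obtain stability, we show that no single rank carries too much mass.

**Lemma 7.** *For every $\gamma<\alpha$, with probability tending to one,*
$$\max_jP\{y\in D:R_S(y)=j\}\le n^{-\gamma}.$$

*Proof.* Fix $j$ and an integer $m>1/(\alpha-\gamma)$. Let $Y_1,Y_2,\dots$ be i.i.d. from $P$, independent of $S$, and put
$$p_k=\Pr\big(Y_l\in D\text{ and }R_S(Y_l)=j\text{ for all }l\le k\big)=\mathrm E\big[P\{y\in D:R_S(y)=j\}^k\big].$$

Fix $k<m$. The orthants $(-\infty,Y_l]$, $l\le k$, cut $\mathbb R^d$ into at most $2^k$ cells $A$. Let $\mathcal H$ record $Y_1,\dots,Y_k$ and the cell containing each $X_i$. The event defining $p_k$ belongs to $\mathcal H$.

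Let $n_A$ count the observations in $A$. By Bernstein's inequality, the $\mathcal H$-measurable event
$$|n_A-nP(A)|\le C_m(\log n)\sqrt{1+n_A}\quad\text{for all cells }A \tag{9}$$
has probability at least $1-n^{-m}$.

Fix $y$, and put $q_A=P((-\infty,y]\mid A)$, with $q_A=0$ on null cells. Given $\mathcal H$, the variable $R_S(y)$ is a sum of independent Bernoulli variables. Its mean is $\mu=\sum_An_Aq_A$ and its variance is $V=\sum_An_Aq_A(1-q_A)$. For any such sum,
$$\Pr(R_S(y)=j\mid\mathcal H)\le\frac{C}{\sqrt{1+V}+|\mu-j|}. \tag{10}$$
Indeed, the characteristic function is bounded in modulus by $e^{-2V\sin^2(u/2)}$, so Fourier inversion gives the bound $C/\sqrt{1+V}$. The distribution is also unimodal, with a mode within $1$ of its mean [5], which gives the bound $1/|\mu-j|$.

Let $U=U(y)$ be the union of the cells with $q_A>1/2$, and put $c_U=j-\sum_{A\subset U}(n_A-nP(A))$. Then
$$(\mu-j)-(n\eta_0(y)-c_U)=\sum_A(n_A-nP(A))\big(q_A-1\{A\subset U\}\big).$$
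Since $|q_A-1\{A\subset U\}|\le2q_A(1-q_A)$, on (9) the right side is at most $C_m(\log n)\sqrt{1+V}$ in absolute value. With (10), this gives
$$\Pr(R_S(y)=j\mid\mathcal H)\le\sum_U\frac{C_m\log n}{1+|n\eta_0(y)-c_U|}.$$
The sum now runs over all unions of cells. There are at most $2^{2^m}$ of them, and the numbers $c_U$ do not depend on $y$.

Each set $\{y\in D:i\le n\eta_0(y)<i+1\}$, $0\le i\le n$, has mass at most $Cn^{-\alpha}$. Integrating the last display over $y\in D$ therefore gives
$$p_{k+1}\le C_mn^{-\alpha}(\log n)^2p_k+n^{-m}.$$
Hence $p_m\le C_mn^{-\alpha m}(\log n)^{2m}$. Markov's inequality and a union bound over $0\le j\le n$ finish the proof. ∎

*Proof of Theorem 5.* Fix $\gamma\in(1/2,\alpha)$. Let $G_n$ be the event that the conclusion of Lemma 7 holds and that $P(|\eta_n-\eta_0|>n^{-1/4})\le1/n$. By Hoeffding's inequality and Fubini's theorem, this last mass has mean at most $2e^{-2\sqrt n}$. So $\Pr(S\in G_n)\to1$.

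For large $n$, $s\in G_n$ and $j/n\in I^{2\delta}$, we have $P(R_s=j)\le2n^{-\gamma}$. For $j/n\in I^\delta$, put
$$g^j_s=1\{R_s\le j\}-1\{\eta_0\le j/n\},\qquad W_s^r=1\{j-r<R_s\le j+r\}.$$
Then $PW_s^r\le4rn^{-\gamma}$ for $r\le n\delta$. For larger $r$ the same bound is trivial once $n$ is large. So $g^j$ is $4n^{-\gamma}$-stable on $G_n$. Moreover $P(g_s^j)^2\le Cn^{-\alpha/4}$.

Theorem 1 with $x=2\log n$ and a union bound give
$$\max_j|\mathbb G_ng_S^j|=O_p\big(n^{-\alpha/8}\sqrt{\log n}+n^{1/2-\gamma}\log n\big)=o_p(1).$$

For $t\in I$ and $j=\lfloor nt\rfloor$, the function in the theorem equals $g_S^j-1\{j/n<\eta_0\le t\}$. The last indicator lies between $0$ and the fixed function $1\{j<n\eta_0\le j+1\}$, whose mean is $O(n^{-\alpha})$. By (4), Bernstein's inequality and a union bound, its contribution is uniformly $o_p(1)$.

*Failure at $\alpha=1/2$.* Let $P$ be uniform on $\{y\in[0,1]^2:y_1+y_2\ge1\}$, and let $I=[0,1]$. On the support, $\eta_0(y)=u^2$, where $u=y_1+y_2-1$ has density $2(1-u)$. Thus $K(t)=2\sqrt t-t$ on $[0,1]$, and $K$ is Hölder of order $1/2$ on $\mathbb R$.

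Every observation has $R_S(X_i)\ge1$. So at $t=0$ the process is almost surely equal to $-Z_n$, where $Z_n=\sqrt n\,P(R_S=0)$. We have
$$\mathrm EZ_n=\sqrt n\int_0^12(1-u)(1-u^2)^n\,du\to\sqrt\pi .$$
Also $\Pr(R_S(y)=R_S(y')=0)\le e^{-n(\eta_0(y)+\eta_0(y'))/2}$, which gives $\mathrm EZ_n^2\le2\pi$. Hence $Z_n$ does not tend to zero in probability. ∎

## 7. Regression residuals

Let $Y=m(Z)+\varepsilon$, where $\varepsilon$ is independent of $Z$, has mean zero, and has a bounded Lipschitz density $f$. Let $\hat F_n$ and $F_n$ be the empirical distribution functions of the in-sample residuals $Y_i-\hat m(Z_i)$ and of the errors $\varepsilon_i$.

**Corollary 8.** *Suppose $\hat m$ is $\beta_n$-Lipschitz on events $G_n$ of probability tending to one, (2) holds, and $P(\hat m-m)^2=o_p(n^{-1/2})$. Then, uniformly in $t$,*
$$\hat F_n(t)=F_n(t)+f(t)\,P(\hat m-m)+o_p(n^{-1/2}).$$
*If the residuals sum to zero and $\|\hat m-m\|_\infty=o(\sqrt n)$ uniformly on $G_n$, then $P(\hat m-m)$ may be replaced by $\bar\varepsilon=n^{-1}\sum_i\varepsilon_i$.*

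*Proof.* Apply Theorem 4(b) to $\eta_n(z,y)=y-\hat m(z)$, with $L=\|f\|_\infty$. With $F$ the error distribution function, Taylor's formula gives
$$P1\{\eta_n\le t\}=F(t)+f(t)P(\hat m-m)+O\big(P(\hat m-m)^2\big).$$
For the last claim, $\mathbb P_n(\hat m-m)=\bar\varepsilon$, and Theorem 1 gives $\mathbb G_n(\hat m-m)\to_p0$. ∎

Because stability is needed only between two samples in the good event, it can be checked for estimators that are unstable in the worst case.

**Lemma 9.** *Let $\phi(z)\in[-1,1]^p$, and let $\hat b_s$ minimize $L_s+\pi$, where $L_s(b)=\frac1{2n}\sum_i(y_i-\phi(z_i)^\top b)^2$ and $\pi$ is convex. Suppose that for every $s\in G$:*

- *$\hat b_s$ has at most $k$ nonzero entries;*
- *$\max_i|y_i|\le R$ and $\sup_z|\phi(z)^\top\hat b_s|\le R$;*
- *$n^{-1}\sum_i(\phi(z_i)^\top v)^2\ge\kappa\|v\|_2^2$ for all $2k$-sparse $v$.*

*Then $\phi^\top\hat b_s$ is $8kR/(\kappa n)$-Lipschitz on $G$.*

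*Proof.* Let $v=\hat b_s-\hat b_{s'}$ and $r=d_H(s,s')$. Monotonicity of $\partial\pi$ gives $\langle\nabla L_s(\hat b_s)-\nabla L_{s'}(\hat b_{s'}),v\rangle\le0$. Therefore
$$\frac{\kappa\|v\|_1^2}{2k}\le\langle\nabla L_s(\hat b_s)-\nabla L_s(\hat b_{s'}),v\rangle\le\langle\nabla L_{s'}(\hat b_{s'})-\nabla L_s(\hat b_{s'}),v\rangle\le\frac{4Rr}n\|v\|_1 .$$
Finally, $|\phi^\top v|\le\|v\|_1$. ∎

For the Lasso with sparse eigenvalues bounded below, (2) becomes $kR\log n=o(\sqrt n)$.

For nonparametric regression, suppose that $Z$ has a density bounded above and away from zero on $[0,1]^d$, that $m$ is Hölder of order $\nu$, and that $\varepsilon$ has all moments. Fit polynomials of degree $\lfloor\nu\rfloor$ by least squares on each of $M\asymp n^{d/(2\nu+d)}$ congruent cubes.

Fix a small $\rho>0$. By the Bernstein and Markov inequalities, the following hold with probability tending to one:

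- every cube contains $O(n/M)$ observations;
- in every cube, the Gram matrix of the rescaled monomials, normalized by $n$, has eigenvalues at least $c/M$;
- $\max_i|Y_i|\le n^\rho$.

On this event $\|\hat m\|_\infty=O(n^\rho)$. Lemma 9, applied cube by cube, gives $\beta_n=O(Mn^{\rho-1})$. The usual bias–variance bound gives $P(\hat m-m)^2=O_p(M^{-2\nu/d}+M/n)$. Corollary 8 therefore yields
$$\sup_t|\hat F_n(t)-F_n(t)-f(t)\bar\varepsilon|=o_p(n^{-1/2})\qquad\text{whenever }\nu>d/2 .$$
This uses the rate-optimal choice of $M$, without undersmoothing. The best smoothness condition I know of for this expansion with in-sample residuals in general dimension is $\nu>3d/2$. It was obtained in [11] for local polynomial estimators, under weaker assumptions on the errors.

## References

1. P. Barbe, C. Genest, K. Ghoudi and B. Rémillard. On Kendall's process. *J. Multivariate Anal.* 58 (1996).
2. O. Bousquet and A. Elisseeff. Stability and generalization. *J. Mach. Learn. Res.* 2 (2002).
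3. O. Bousquet, Y. Klochkov and N. Zhivotovskiy. Sharper bounds for uniformly stable algorithms. *COLT* (2020). arXiv:1910.07833.
4. Q. Chen, V. Syrgkanis and M. Austern. Debiased machine learning without sample-splitting for stable estimators. arXiv:2206.01825 (2022).
5. J. N. Darroch. On the distribution of the number of successes in independent trials. *Ann. Math. Statist.* 35 (1964).
6. P. Dewasurendra. The sharp tail of uniform stability. arXiv:2608.24098 (2026).
7. B. Fava. Training and testing with multiple splits: a central limit theorem for split-sample estimators. arXiv:2511.04957 (2025).
8. V. Feldman and J. Vondrák. High probability generalization bounds for uniformly stable algorithms with nearly optimal rate. *COLT* (2019).
9. D. Foster, S. Greenberg, S. Kale, H. Luo, M. Mohri and K. Sridharan. Hypothesis set stability and generalization. *NeurIPS* (2019).
10. K. Ghoudi and B. Rémillard. Empirical processes based on pseudo-observations. In *Asymptotic Methods in Probability and Statistics* (1998), 171–197.
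11. U. U. Müller, A. Schick and W. Wefelmeyer. Estimating the error distribution function in nonparametric regression with multivariate covariates. *Statist. Probab. Lett.* 79 (2009).
12. T. Nguyen-Cung and B. T. Nguyen. Logarithmic-free moment and generalization bounds for uniformly stable algorithms. arXiv:2608.09870 (2026).
13. T. Nguyen-Cung and B. T. Nguyen. Algorithmic stability I: concentration in Hilbert space. arXiv:2611.39677 (2026).
14. M. Ossiander. A central limit theorem under metric entropy with $L_2$ bracketing. *Ann. Probab.* 15 (1987).
15. A. W. van der Vaart and J. A. Wellner. Empirical processes indexed by estimated functions. *IMS Lecture Notes Monogr. Ser.* 55 (2007). arXiv:0709.1013.
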